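# Degree theory of immersed hypersurfaces by moment coordinates.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Rosenberg and Smith that closed immersed hypersurfaces of prescribed elliptic curvature are counted by an integer valued degree. The integrals of finitely many differential forms provide global coordinates on finite dimensional sections of the solution space. In these coordinates the signature of a solution is the sign of a Jacobian determinant, and the result follows from the theorems of Sard and Brouwer. We also show, without asymptotic expansions, that the degree equals $-\chi(M)$ whenever the solutions of large curvature are nearly round.

**Key Words:** Degree Theory, Immersions, Prescribed Curvature.

**AMS Subject Classification:** 58D10 (47H11, 53C42, 58J05)

## 1 - Introduction.

**1.1 - General.** Let $M$ and $\Sigma$ be closed, connected, oriented manifolds of dimensions $d+1$ and $d$. Let $K:\Lambda\to\,]0,\infty[$ be a *curvature function*. This means that $\Lambda\subseteq\mathbb R^d$ is an open, convex, symmetric cone, and that $K$ is smooth, symmetric and homogeneous of order $1$, with positive partial derivatives.

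Given a metric $g$ on $M$, an immersion $e:\Sigma\to M$ has an oriented unit normal $N$ and a shape operator $A=\nabla N$. When the eigenvalues of $A$ lie in $\Lambda$, we set $K_{e,g}:=K(A)$. We call $e$ *prime* if the only diffeomorphisms of the universal cover $\tilde\Sigma$ which preserve the lift $\tilde e$ are the deck transformations. Let $\mathcal I$ be the space of prime immersions modulo orientation preserving diffeomorphisms of $\Sigma$, with the quotient of the $C^\infty$ topology.

Let $\mathcal G$ be either a single metric on $M$ or the space of all metrics. Let $\mathcal O\subseteq C^\infty(M)\times\mathcal G$ be open, and let $\mathcal U\subseteq\mathcal I\times\mathcal O$ be an open set on which $K_{e,g}$ is defined. The *solution space* is
$$\mathcal Z:=\{([e],f,g)\in\mathcal U\ |\ K_{e,g}=f\circ e\},$$
and $\Pi:\mathcal Z\to\mathcal O$ denotes the projection. The *Jacobi operator* of a solution is the derivative of $K_{e,g}-f\circ e$ along normal variations $\phi N$. It is given by
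$$J\phi=-\operatorname{Tr}\big(DK(A)(\operatorname{Hess}\phi+\phi A^2+\phi R(\cdot,N)N)\big)-\mathrm df(N)\phi,\tag{1.1}$$
where $R$ is the curvature tensor of $g$. It is elliptic, but need not be self-adjoint.

When $J$ is invertible, its *signature* is $\operatorname{Sig}(J):=(-1)^\nu$, where $\nu$ is the total algebraic multiplicity of its negative real eigenvalues. A point $b\in\mathcal O$ is a *regular value* if $J$ is invertible throughout $\Pi^{-1}(b)$.

**Theorem 1.1.1.** *Suppose that $\Pi$ is proper.*

*(1) The regular values form an open set, and their fibres are finite. Every $(f,g)\in\mathcal O$ is a limit of regular values having the same metric $g$.*

*(2) The integer*
$$\operatorname{Deg}(\Pi;b):=\sum_{\Pi^{-1}(b)}\operatorname{Sig}(J)$$
*is the same for all regular values $b$ in a given connected component of $\mathcal O$.*

*(3) If $\mathcal G$ is the space of all metrics, then every $(f,g)\in\mathcal O$ is also a limit of regular values having the same function $f$.*

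This is the main theorem of Rosenberg and Smith [14, Theorem 2.9.3], together with its extension to varying metrics [14, Section 2.10]. The restriction to a component of $\mathcal O$ is implicit there. Section 2 contains the whole of our proof.

**1.2 - Background.** Degrees of this kind go back to White [16], [17], who makes the space of minimal submanifolds into a Banach manifold and applies the Sard-Smale theorem. His recent, more flexible, version [19] takes this step from [17]. These works treat variational problems, where $J$ is self-adjoint.

For general $K$, Rosenberg and Smith develop a calculus of weakly smooth manifolds. They use it to glue together local finite dimensional solution spaces, which they then orient by means of spectral subspaces of $J$. This orientation must be shown to be continuous and independent of the subspace chosen. The abstract degree theories [3], [5] and [7] do not apply directly, since $\mathcal I$ is not a Banach manifold.

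One change of variables replaces both the gluing and the orientation theory. Choose $d$-forms $\omega_1,\dots,\omega_n$ on $M$, write $\mathrm d\omega_j=h_j\operatorname{vol}_g$, and perturb $f$ to $f+\sum y_jh_j$. For suitable forms, the functions
$$x_j:=y_j+\int_\Sigma e^*\omega_j$$
are local coordinates at every point of the space of perturbed solutions $([e],y)$. Since they are globally defined, all transition maps are the identity. Furthermore, $\operatorname{Sig}(J)$ is the sign of $\det(\partial y/\partial x)$. The degree is thus the Brouwer degree of the map $y$.

Several ingredients have precedents. In [18], White adds integrals of ambient functions to the area in order to make a single minimal submanifold stable. Benevieri and Furi [3] orient Fredholm operators by finite rank corrections. The substitution above resembles Minty's parametrisation of a monotone graph [11]. Lemma 2.4.1 is a case of the Weinstein-Aronszajn formula [10, IV.6]. Finally, the uses of unique continuation in Section 2.1 and of conformal variations in Section 2.7 follow [14] and [17]. We are not aware of an earlier use of these coordinates to construct a degree.

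**1.3 - Applications.** Now fix $g$, let $\Sigma=S^d$, and normalise $K$ so that $K(1,\dots,1)=1$. For $p\in M$, for small $t>0$, and for a small function $u$ on the unit sphere of $T_pM$, define
$$E(t,p,u)(z):=\operatorname{Exp}_p\big(t(1+u(z))z\big),$$
oriented by the outward normal. Let $\mathcal R(t,\epsilon)\subseteq\mathcal I$ be the open set of all such spheres with $\|u\|_{C^3}<\epsilon$.

**Theorem 1.3.1.** *Suppose that $\Pi$ is proper, and that $\mathcal O$ is connected and contains all large constants. Suppose also that, for every small $\epsilon>0$, and then for all sufficiently small $t$, the fibre $\Pi^{-1}(1/t)$ consists exactly of the elements of $\mathcal R(t,\epsilon)$ of constant $K$-curvature $1/t$. Then $\operatorname{Deg}(\Pi)=-\chi(M)$.*

In [14] this value is obtained by locating Ye's spheres [20] at the critical points of the scalar curvature. Their signatures are found in [15] by a fourth order expansion. We use the Poincaré-Hopf theorem instead.

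Each counting theorem of [14] combines the existence and the value of the degree with a priori estimates particular to the curvature function in question. In Section 3.2 we carry this out for mean curvature. We do not revisit the estimates for extrinsic and special Lagrangian curvature.

## 2 - Degree theory.

Besides the implicit function theorem and Rellich's theorem, we use the following classical facts.

- **Unique continuation** [2]. A solution of a homogeneous linear second order elliptic equation with smooth coefficients which vanishes to infinite order at a point vanishes near that point.
- **Elliptic theory** [8]. A scalar second order elliptic operator $C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is Fredholm of index $0$. The $C^{2,\alpha}$ solutions of smooth non-linear elliptic equations are smooth. If such solutions converge in $C^{2,\alpha}$ while the equations converge smoothly, then they converge smoothly.
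- **Riesz theory** [10, III.6]. An operator $L$ with compact resolvent has discrete spectrum. The generalised eigenspace of an eigenvalue $\mu$ is finite dimensional, and has a closed invariant complement on which $L-\mu$ is invertible.
- **Sard and Brouwer** [12]. The regular values of a smooth map between manifolds are dense. If the map is proper, the manifolds are oriented and of equal dimension, and the target is connected, then the sum of the signs of the Jacobian over a regular fibre does not depend on the fibre.

We suppose throughout this section that $\Pi$ is proper. Since $\mathcal O$ is metrisable, $\Pi$ is then a closed map.

**2.1 - Simplicity.** A point $p\in\Sigma$ is an *injective point* of $e$ if $e^{-1}(e(p))=\{p\}$. Let $\Omega$ denote the set of such points.

**Lemma 2.1.1.** *For every $([e],f,g)\in\mathcal Z$, the set $\Omega$ is open and has full measure.*

**Proof:** For $q\in\Sigma$, let $\rho_q$ be a local defining function of the sheet of $e$ at $q$. Let $C\subseteq\Sigma\times\Sigma$ be the closed set of pairs $(p,q)$ such that $e(p)=e(q)$ and $\rho_q\circ e$ vanishes to infinite order at $p$. We first show that $C$ is the diagonal.

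At $(p,q)\in C$ the two normals agree. Otherwise $\Lambda$ would contain a vector and its negative, and hence also $0$, where $K$ would vanish. The two sheets are therefore graphs of two solutions of the same elliptic equation having the same infinite jet. Their difference locally solves a linear elliptic equation, and so vanishes by unique continuation. Thus $e\circ\beta=e$ for some local diffeomorphism $\beta$ sending $p$ to $q$. Since $e$ is locally injective, $C$ coincides near $(p,q)$ with the graph of $\beta$.

Each component of $C$ is therefore a compact manifold whose projections $\pi_1,\pi_2$ onto $\Sigma$ are coverings. These lift to diffeomorphisms $\tilde\pi_1,\tilde\pi_2$ between the universal covers, and $\tilde\pi_2\tilde\pi_1^{-1}$ preserves $\tilde e$. Since $e$ is prime, this is a deck transformation, and so $\pi_1=\pi_2$, as claimed.

Now consider $D:=\{(p,q)\ |\ p\neq q,\ e(p)=e(q)\}$. It is compact, by local injectivity, and its first projection is $\Sigma\setminus\Omega$. A neighbourhood of $(p,q)$ in $D$ projects into the zero set of $v:=\rho_q\circ e$. Since $(p,q)\notin C$, some derivative of $v$ is non-zero near $p$. This zero set thus lies locally in the union of the hypersurfaces $\{\partial^\gamma v=0,\ \mathrm d\partial^\gamma v\neq0\}$, which has measure zero. $\square$

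**2.2 - Graphs.** For a small function $u$ on $\Sigma$, denote $e_u:=\operatorname{Exp}_e(uN)$. We need only the following topological properties of $\mathcal I$.

**Lemma 2.2.1.** *The space $\mathcal I$ is Hausdorff. If $e$ has an injective point, and if $U$ is a sufficiently small neighbourhood of $0$ in $C^\infty(\Sigma)$, then the graphs $e_u$, for $u\in U$, are prime, and their classes form a neighbourhood of $[e]$.*

**Proof:** The quotient map is open, so for the first assertion it suffices to show that the equivalence relation is closed. Suppose that $e_l\to e$ and $e_l\circ\beta_l\to e'$. The $\beta_l$ are uniformly bilipschitz, and so subconverge to an orientation preserving homeomorphism $\beta$ with $e\circ\beta=e'$. This is a diffeomorphism, since $e$ and $e'$ are immersions.

An injective point $p$ of $e$ remains injective for every $e'$ which is $C^1$ close to $e$. Any symmetry of $\tilde e'$, after composition with a deck transformation, therefore fixes a lift of $p$. Its fixed set is closed, and is open by local injectivity, so that it is the identity. Thus $e'$ is prime.

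Finally, any $e'$ near $e$ lifts through the local diffeomorphism $(p,r)\mapsto\operatorname{Exp}_{e(p)}(rN(p))$ to a map $(\beta,w):\Sigma\to\Sigma\times\mathbb R$ near $(\operatorname{Id},0)$. Then $e'\circ\beta^{-1}=e_u$, where $u:=w\circ\beta^{-1}$ is small. $\square$

**2.3 - Moments.** Given $d$-forms $\omega_1,\dots,\omega_n$ on $M$, define the functions $h_j=h_{j,g}$ by $\mathrm d\omega_j=h_j\operatorname{vol}_g$, and define the continuous *moment map* $m:\mathcal I\to\mathbb R^n$ by
$$m_j(e):=\int_\Sigma e^*\omega_j.$$
Define $B:\mathbb R^n\to C^\infty(\Sigma)$ by $B\eta:=\sum\eta_j\,h_j\circ e$, and let $B^*$ be its adjoint for the $L^2$ product of $e^*g$. By the formulae of Cartan and Stokes,
$$\partial_t\,m(e_{t\phi})\big|_{t=0}=\Big(\int_\Sigma\phi\,(h_j\circ e)\operatorname{dVol}\Big)_j=B^*\phi.\tag{2.1}$$
We call an operator $L$ *positive* if $\langle L\phi,\phi\rangle\geq c\|\phi\|^2_{H^1}$ for some $c>0$ and all $\phi$.

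**Lemma 2.3.1.** *For every compact subset $\mathcal C$ of $\mathcal Z$, there exist forms $\omega_1,\dots,\omega_n$ such that $J+BB^*$ is positive at every point of a neighbourhood of $\mathcal C$.*

**Proof:** Consider first a single solution. Every $\psi\in C_c^\infty(\Omega)$ has the form $h\circ e$ for some $h\in C^\infty(M)$. Upon modifying $h$ away from $e(\Sigma)$, we may suppose that its integral vanishes, so that $h\operatorname{vol}_g$ is exact.

By Lemma 2.1.1, $L^2(\Sigma)$ has an orthonormal basis $(\psi_j)$ contained in $C_c^\infty(\Omega)$. Integration by parts gives constants $a,c>0$ such that
$$\langle J\phi,\phi\rangle\geq2c\|\phi\|_{H^1}^2-a^2\sum_{j=1}^\infty\langle\phi,\psi_j\rangle^2.$$
Since the unit ball of $H^1$ is compact in $L^2$, there exists $n$ such that $a^2\sum_{j>n}\langle\phi,\psi_j\rangle^2\leq c\|\phi\|_{H^1}^2$ for all $\phi$. Choosing $\omega_1,\dots,\omega_n$ with $h_j\circ e=a\psi_j$, we obtain
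$$\langle J\phi,\phi\rangle+|B^*\phi|^2\geq c\|\phi\|^2_{H^1}.$$

The left hand side, viewed as a bounded quadratic form on $H^1$, depends continuously on $(e,f,g)$. Positivity therefore persists at nearby solutions. It also persists when further forms are added to the list, and the result follows by compactness. $\square$

**2.4 - The signature.** If $T$ has finite rank, then $\det(I-T)$ denotes the determinant of the restriction of $I-T$ to any finite dimensional space containing the image of $T$. This determinant is multiplicative, it vanishes exactly when $I-T$ is not invertible, and it satisfies $\det(I-ST)=\det(I-TS)$.

**Lemma 2.4.1.** *Let $L$ be a scalar second order elliptic operator on $\Sigma$, and let $B:\mathbb R^n\to C^\infty(\Sigma)$ be linear. Suppose that $L_+:=L+BB^*$ is positive. Then $L$ has finitely many negative eigenvalues, and*
$$\det(L_+^{-1}L)=\det(I-B^*L_+^{-1}B)$$
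*is non-zero if and only if $L$ is invertible. In this case, its sign is $\operatorname{Sig}(L)$.*

**Proof:** For $\lambda\leq0$, the operator $L_+-\lambda$ is injective and of index $0$. It is therefore invertible, and its inverse has norm at most $1/(c-\lambda)$ on $L^2$. The function
$$\delta(\lambda):=\det\big((L_+-\lambda)^{-1}(L-\lambda)\big)=\det\big(I-B^*(L_+-\lambda)^{-1}B\big)$$
is thus continuous on $]-\infty,0]$, tends to $1$ at $-\infty$, and vanishes exactly at the eigenvalues of $L$. In particular, $L$ has compact resolvent, and $\delta$ has finitely many zeroes.

Let $\mu<0$ be an eigenvalue of algebraic multiplicity $r$, and let $P$ be the projection onto its generalised eigenspace along the invariant complement. For $\lambda$ near $\mu$, the operator $L+P-\lambda$ is invertible, and by multiplicativity
$$\delta(\lambda)=\det\big((L_+-\lambda)^{-1}(L+P-\lambda)\big)\left(\frac{\mu-\lambda}{1+\mu-\lambda}\right)^r.$$
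The first factor is continuous and non-zero. The sign of $\delta$ therefore changes by $(-1)^r$ across $\mu$, and the result follows. $\square$

**2.5 - Finite dimensional sections.** Let $b_s=(f_s,g_s)$ be a smooth family in $\mathcal O$, defined for $s$ near a compact, connected set $S\subseteq\mathbb R^k$. We allow $k=0$. Apply Lemma 2.3.1 to the compact set of solutions lying over $\{b_s\ |\ s\in S\}$, and define
$$b_{s,y}:=\Big(f_s+\sum_jy_jh_{j,g_s},\ g_s\Big).$$
Since $\Pi$ is closed, $S\times\{0\}$ has a connected open neighbourhood $Y$ in $\mathbb R^k\times\mathbb R^n$ such that, for all $(s,y)\in Y$, the point $b_{s,y}$ lies in $\mathcal O$ and $J+BB^*$ is positive throughout its fibre. Define
$$Z:=\{([e],s,y)\in\mathcal I\times Y\ |\ ([e],b_{s,y})\in\mathcal Z\}.$$
The projection $\pi:Z\to Y$ is proper, because $\Pi$ is.

**Theorem 2.5.1.** *The map*
$$\Phi:Z\to\mathbb R^k\times\mathbb R^n,\qquad\Phi([e],s,y):=(s,\ y+m(e)),$$
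*is a local homeomorphism, and so makes $Z$ into a smooth, oriented manifold. The projection $\pi$ is smooth. Its Jacobian determinant is non-zero exactly where $J$ is invertible, and there has sign $\operatorname{Sig}(J)$.*

**Proof:** Fix a point $([e],s_0,y_0)$ of $Z$, and form the graphs $e_u$ using the metric $g_{s_0}$. In terms of the variable $x:=y+m(e_u)$, the equation defining $Z$ reads
$$F(u,s,x):=K_{e_u,g_s}-f_s\circ e_u-\sum_j\big(x_j-m_j(e_u)\big)\,h_{j,g_s}\circ e_u=0.\tag{2.2}$$
Here $F$ is a smooth map from an open subset of $C^{2,\alpha}(\Sigma)\times\mathbb R^k\times\mathbb R^n$ into $C^{0,\alpha}(\Sigma)$. By (2.1), at the given point,
$$D_uF=J+BB^*,\qquad D_xF=-B.$$

The first operator is positive and of index $0$, and hence invertible. Thus (2.2) has a locally unique solution $u=u(s,x)$, which is a smooth function with values in $C^{2,\alpha}(\Sigma)$. By elliptic regularity, it is continuous with values in $C^\infty(\Sigma)$. By Lemma 2.2.1 and the openness of $\mathcal U$,
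$$(s,x)\mapsto\big([e_{u(s,x)}],\ s,\ x-m(e_{u(s,x)})\big)$$
is a continuous map into $Z$. It is a right inverse of $\Phi$. By Lemma 2.2.1 and local uniqueness, it is also a left inverse near the given point. Thus $\Phi$ is a local homeomorphism.

The restrictions of $\Phi$ form an atlas whose transition maps are all the identity. The space $Z$ is Hausdorff, and is $\sigma$-compact since $\pi$ is proper. It is therefore a smooth, oriented manifold.

In these coordinates, $\pi(s,x)=(s,x-m(e_{u(s,x)}))$, which is smooth. At the given point $D_xu=(J+BB^*)^{-1}B$, so that, by (2.1),
$$\det D\pi=\det\big(I-B^*(J+BB^*)^{-1}B\big).$$
Since this point was arbitrary, the result follows by Lemma 2.4.1. $\square$

**2.6 - Constructing the degree.**

**Proof of Theorem 1.1.1, (1) and (2):** The solutions at which $J$ is not invertible form a closed set. Since $\Pi$ is closed, the regular values form an open set.

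Apply Theorem 2.5.1 with $k=0$ to a single point $b\in\mathcal O$. By Sard's theorem, $b_y$ is a regular value for arbitrarily small $y$, and it has the same metric as $b$. If $b$ is itself regular, then its fibre $\pi^{-1}(0)$ is compact and discrete, and hence finite. This proves (1).

Two regular values $b_0$ and $b_1$ in the same component of $\mathcal O$ are joined by a smooth path. Apply Theorem 2.5.1 to this path, with $S=[0,1]$. Then $\operatorname{Deg}(\Pi;b_0)$ and $\operatorname{Deg}(\Pi;b_1)$ are the sums of the signs of $\det D\pi$ over the regular fibres $\pi^{-1}(0,0)$ and $\pi^{-1}(1,0)$. They are equal by Brouwer's theorem. $\square$

**2.7 - Varying the metric.**

**Proof of Theorem 1.1.1, (3):** Consider a solution $e$ over $(f,g)$. For $w\in C^\infty(M)$, its shape operator in the metric $\exp(2tw)g$ is $\exp(-tw)(A+t\,\mathrm dw(N)\operatorname{Id})$. Let $Tw$ be the derivative of its $K$-curvature at $t=0$. If $w\circ e=0$, then $Tw=\operatorname{Tr}(DK(A))\,\mathrm dw(N)$, and so the image of $T$ contains $C_c^\infty(\Omega)$.

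By Lemma 2.1.1, no non-zero element of $\operatorname{Ker}(J^*)$ is orthogonal to this image. There therefore exist $w_1,\dots,w_k$ such that
$$(\phi,\sigma)\mapsto J\phi+\sum_i\sigma_iTw_i$$
is surjective. This condition is open and persists when further functions are added. By compactness, one list of functions serves for the whole fibre.

Apply Theorem 2.5.1 to $b_s:=(f,\exp(2\sum s_iw_i)g)$, with $S=\{0\}$. Given a point of $\pi^{-1}(0,0)$ and a vector $\eta\in\mathbb R^n$, solve $J\phi+\sum\sigma_iTw_i=B\eta$. Differentiating (2.2) in the direction $(\dot s,\dot x):=(\sigma,\eta+B^*\phi)$ gives $\dot u=\phi$, and hence $\dot y=\eta$. Thus $y:Z\to\mathbb R^n$ is a submersion along $\pi^{-1}(0,0)$. Since $\pi$ is proper, upon shrinking $Y$ we may suppose that it is a submersion everywhere.

The set $Z_0:=\{y=0\}$ is now a $k$ dimensional manifold. The critical points of $s:Z_0\to\mathbb R^k$ are exactly the critical points of $\pi=(s,y)$ which lie in $Z_0$. By Sard's theorem, $b_s$ is a regular value of $\Pi$ for arbitrarily small $s$. $\square$

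## 3 - Applications.

**3.1 - Calculating the degree.** We begin with the Lyapunov-Schmidt reduction of Ye [20] and of Pacard and Xu [13]. The local index of the resulting vector field is used in [6] to prove existence. We will use the sum of its indices.

Using local orthonormal frames, we identify the unit sphere of $T_pM$ with $S^d$, and $T_pM$ itself with the space of linear functions on $S^d$. Let $P$ and $Q$ be the orthogonal projections of $L^2(S^d)$ onto the linear functions and the constants respectively. For $v\in C^\infty(M)$, consider the following equation in $u$ and $V\in T_pM$:
$$tK_{E(t,p,u)}-(1+v)\circ E(t,p,u)=V,\qquad Pu=0.\tag{3.1}$$
The first term is the curvature of the radial graph of $1+u$ in normal coordinates for $t^{-2}g$, and so extends smoothly to $t=0$. At $(t,v,u)=0$, the left hand side vanishes and its derivative in $u$ is
$$L_0:=-(\Delta+d)/d.$$
This operator is $-1$ on the constants, $0$ on the linear functions, and positive on all other spherical harmonics.

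We apply the implicit function theorem with $u\in C^{2,\alpha}$ and $v\in C^3$. Since $M$ is compact, for all small $(t,v)$ and for every $p$, equation (3.1) has a unique small solution $(u_p,V_p)$. This is smooth in $p$ and independent of the frame, so that $V$ is a vector field on $M$. Denote $e_p:=E(t,p,u_p)$.

We write $o(1)$ for quantities which tend to $0$, uniformly in $p$, as $t\to0$ and $v\to0$ in $C^\infty$. Since the solution vanishes identically at $(t,v)=0$, the first derivatives of $u_p$ and $V_p$ in $p$ are $o(1)$. By elliptic regularity, so is every $C^l$ norm of $u_p$.

**Lemma 3.1.1.** *For small $\epsilon$, and then for small $(t,v)$, the map $p\mapsto[e_p]$ is a bijection from the zeroes of $V$ onto the elements of $\mathcal R(t,\epsilon)$ with curvature prescribed by $(1+v)/t$.*

**Proof:** Consider a sphere $E(t,p,u)$ in $\mathcal R(t,\epsilon)$. For $a\in T_pM$ with $|a|\leq1/2$, it is also a radial graph $E(t,q,u^a)$ about $q:=\operatorname{Exp}_p(ta)$. In the limiting case where $t=0$ and $u=0$,
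$$1+u^a(z)=-\langle a,z\rangle+\sqrt{1-|a|^2+\langle a,z\rangle^2},$$
so that $Pu^a=-a$. For small $t$ and $\epsilon$, the map $a\mapsto Pu^a$ is therefore $C^1$ close to $-\operatorname{Id}$. It thus has exactly one zero, at which $a$ and $\|u^a\|_{C^3}$ are small.

If the sphere has the prescribed curvature, then uniqueness in (3.1) gives $u^a=u_q$ and $V_q=0$ at this zero. This proves surjectivity. If $[e_p]=[e_q]$, then $\operatorname{dist}(p,q)\leq2\epsilon t$, and $p=q$ by uniqueness of the zero. $\square$

**Lemma 3.1.2.** *For small $(t,v)$, and at any zero $p$ of $V$, the Jacobi operator $J$ of $e_p$ is invertible if and only if $\nabla V(p)$ is. In this case $\operatorname{Sig}(J)=-\operatorname{sign}\det\nabla V(p)$.*

**Proof:** Let $L:=t^2J$. By (1.1), the coefficients of $L-L_0$ and their derivatives are $o(1)$. Since $L_0+P+2Q$ is positive and fixes the constants, $L_+:=L+P+2Q$ is positive, and
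$$\det\big(L_+^{-1}(L+P)\big)=\det(I-2QL_+^{-1}Q)=-1+o(1).\tag{3.2}$$
In particular, $L+P$ is invertible.

For $X\in T_pM$, let $\Psi X$ be the normal component of the derivative of $q\mapsto e_q$ in the direction $X$. Then $\Psi X=\langle X,\cdot\rangle+o(1)|X|$. Now differentiate (3.1) at $p$. The tangential component contributes nothing, because both sides vanish identically on $e_p$. We thus obtain $L\Psi=t\nabla V$, and so
$$(L+P)\Psi=G,\qquad\text{where }G:=t\nabla V+P\Psi=I+o(1)\in\operatorname{End}(T_pM).$$
Hence $(L+P)^{-1}=\Psi G^{-1}$ on the linear functions, and
$$\det\big((L+P)^{-1}L\big)=\det(I-P\Psi G^{-1})=\det(t\nabla V)/\det G.\tag{3.3}$$
The product of (3.2) and (3.3) is $\det(L_+^{-1}L)$. Since $P+2Q$ has the form $BB^*$, the result follows by Lemma 2.4.1. $\square$

**Proof of Theorem 1.3.1:** Fix a small $\epsilon$, and then a small $t$. When $v=0$, by hypothesis and Lemma 3.1.1, the fibre over $(1+v)/t$ is $\{[e_p]\ |\ V_p=0\}$.

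This remains true for $v$ near $0$. Indeed, the fibre stays in the open set $\mathcal R(t,\epsilon)$ because $\Pi$ is closed, and the solutions given by zeroes of $V$ stay in the open set $\mathcal U$ because $M$ is compact. By Theorem 1.1.1, we may choose $v$ such that $(1+v)/t$ is a regular value. Lemma 3.1.2 and the Poincaré-Hopf theorem now give
$$\operatorname{Deg}(\Pi)=-\sum_{V_p=0}\operatorname{sign}\det\nabla V(p)=-\chi(M).\qquad\square$$

**3.2 - Prescribed mean curvature.** Let $d\geq2$, and let $K=H$ be the average of the principal curvatures $\lambda_1\leq\dots\leq\lambda_d$. Let $\Gamma$ be the maximum over $[0,1]$ of
$$\varphi(c):=\frac{c(1-c)(d-c)}{d-1},$$
and let $c_0$ be the point where it is attained. For a positive function $f$ with minimum $\kappa$, define
$$\theta(f,g):=\frac{2\|\nabla^2f\|+2\|\nabla R\|}{\kappa^3}+\frac{4\|R^o\|+\|R\|}{\kappa^2}.$$
Here $R^o$ is $R$ minus its scalar part, and the norms are suprema over $M$ and over unit vectors. Let $\mathcal O:=\{\theta<\Gamma\}$, and let $c_-<c_0<c_+$ be the solutions of $\varphi(c)=\theta$ in $[0,1]$. Let $\Sigma=S^d$, and define $\mathcal U$ by the pinching condition $\lambda_1>c_-\,f\circ e$.

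**Theorem 3.2.1.** *For $(f,g)\in\mathcal O$, every immersed sphere with $H=f\circ e$ and $\lambda_1>c_-H$ is prime. The projection $\Pi$ is proper, and its degree is $-\chi(M)$. In particular, for every $h>0$, and for an open, dense set of metrics in $\{g\ |\ \theta(h,g)<\Gamma\}$, the algebraic number of such spheres of constant mean curvature $h$ is $-\chi(M)$.*

**Remark:** The last assertion is the count of [14, Theorem 1.3.1]. That theorem says "embedded", but it is deduced from a result about immersed spheres, and it is these that we count. The estimate below is that of [14, Section 3.2], with one more term retained.

We use two further published results.

- **Andrews** [1]. If $M$ is closed and has sectional curvature at least $-a^2$, where $a\geq0$, then every closed, connected, immersed hypersurface with principal curvatures greater than $a$ is diffeomorphic to a sphere.
- **Compactness** [4]. Consider immersions of $\Sigma$ into a bounded region of euclidean space. If their volumes, their second fundamental forms, and each derivative of the latter, are uniformly bounded, then they subconverge smoothly after reparametrisation.

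**Proof:** Let $e$ be such a sphere, and let $c\in\,]c_-,1]$ be the minimum of $\lambda_1/f$. At a minimum point, the tensor $A-cf\operatorname{Id}\geq0$ vanishes in the first principal direction, so that $(\Delta A)_{11}\geq c\Delta f$. Simons' identity [9, Section 2] reads
$$(\Delta A)_{11}=d\,f_{;11}+\sum_{i>1}\Big[(\lambda_1-\lambda_i)(\lambda_1\lambda_i+\sigma_{1i})+\lambda_1(\sigma_{1i}-\sigma_{Ni})-\lambda_i(\sigma_{1i}-\sigma_{N1})\Big]+\mathcal E,$$
where the $\sigma$ are sectional curvatures of $M$, the semicolon denotes differentiation over $\Sigma$, and $|\mathcal E|\leq2d\|\nabla R\|$.

The normal derivatives of $f$ cancel in $d\,f_{;11}-c\Delta f$, which is therefore at most $2d\|\nabla^2f\|$. The terms involving $\sigma$ contribute at most $d\,f\big((1-c)\|R\|+4\|R^o\|\big)$. By the Cauchy-Schwarz inequality applied to $\lambda_2,\dots,\lambda_d$,
$$\sum_{i>1}(\lambda_1-\lambda_i)\lambda_1\lambda_i\leq-d\,f^3\varphi(c).$$
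Combining these relations and writing $r:=\|R\|/\kappa^2$, we obtain
$$\varphi(c)+cr\leq\theta.$$

In particular, $c\geq c_+>c_0$. The function $\varphi(c)+c^3$ is increasing, since its derivative is a quadratic with positive leading coefficient and negative discriminant. Thus $\varphi(c)+c^3\geq\Gamma+c_0^3$, whence $c^2-r\geq c_0^3$. It follows that, everywhere on $\Sigma$,
$$\lambda_1^2-\|R\|\geq c_0^3\kappa^2.\tag{3.4}$$

The symmetries of $e$ act freely, by local injectivity, and form a finite group, since the fibres of $e$ are finite. The quotient of $S^d$ by this group is an immersed hypersurface satisfying (3.4). By Andrews' theorem it is a sphere. The group is therefore trivial, and $e$ is prime.

By (3.4) and Gauss' equation, $e^*g$ has sectional curvature at least $c_0^3\kappa^2$, which bounds its diameter and its volume. Since $0<A<d\,f$, Schauder estimates bound all derivatives of $A$. Upon embedding $M$ in euclidean space, we see that solutions over a convergent sequence in $\mathcal O$ subconverge smoothly. The limit satisfies $\lambda_1\geq c_+H>c_-H$, so that it is prime and lies in $\mathcal Z$. Thus $\Pi$ is proper.

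Finally, fix $g$. The corresponding slice of $\mathcal O$ is connected, since it contains the segment from $f$ to any constant greater than $\kappa$. When $f=1/t$ and $t\to0$, we have $c_+\to1$. The same compactness argument, in normal coordinates for $t^{-2}g$, shows that the solutions subconverge to closed hypersurfaces in $\mathbb R^{d+1}$ with $A=\operatorname{Id}$. These are unit spheres, covered once because $d\geq2$. Hence $\Pi^{-1}(1/t)\subseteq\mathcal R(t,\epsilon)$ for small $t$.

Conversely, for small $\epsilon$ and $t$, every element of $\mathcal R(t,\epsilon)$ satisfies $\lambda_1>c_0H>c_-H$. Theorem 1.3.1 therefore gives the degree, and the last assertion follows from Theorem 1.1.1 (3). $\square$
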